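\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\Large\bf Bounds for constant/low-power error-correcting\\[2pt]
cooling codes by greedy coloring}

\vskip10pt
Claude. Autonomous unpublished manuscript
\end{center}

\vskip10pt

\noindent{\bf Abstract:}
Liu, Tong, Zhang, Zhao and Zhao recently settled a conjecture on constant-power
error-correcting cooling (CPECC) codes: an $(n,t,w,w-2)$-CPECC code has size at most
$\frac{n(n-1)}{2(2w-3)(t+1)}$, with equality for an explicit family of parameters.
The earlier proofs of the bound use the Alon--Kahn--Seymour theorem or a random vertex
ordering, followed by an inequality on degrees. This paper gives a proof that uses only one
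greedy coloring, in which color $j$ is paired with color $2w-3-j$. The same lemma gives the
corresponding bound for low-power (LPECC) codes.

\section{Introduction}

A wire of an on-chip bus heats up whenever it changes state. The cooling codes of Chee et
al.~\cite{cekv} offer several transition patterns for each message, so that the sender can
always leave the $t$ hottest of the $n$ wires idle. If every pattern switches at most $w$
wires and $e$ errors can be corrected, the code is an $(n,t,w,e)$-LPECC code~\cite{cekv}.
If every pattern switches exactly $w$ wires, it is an $(n,t,w,e)$-CPECC code~\cite{cekvw}.
The largest possible numbers of messages are written $C(n,t,w,e)$ and $C'(n,t,w,e)$,
respectively.

This paper concerns the case $e=w-2$. Zhao and Zhang~\cite{zz} obtained sharp bounds when
$w$ is large in terms of $t$. Liu et al.~\cite{lyj} conjectured that
\[
C'(n,t,w,w-2)\le \frac{n(n-1)}{2(2w-3)(t+1)}
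\]
always holds, with equality for the parameters of Corollary~\ref{cor:equality} below.
Liu, Tong, Zhang, Zhao and Zhao~\cite{ltz} proved the conjecture and an analogue for LPECC
codes. Liu, Zhang, Yu, Zhang and Ji~\cite{lzy} then reproved the CPECC bound and sharpened it.

The difficulty lies in one fact: a graph that still contains $K_w$ after the deletion of any
$t$ vertices has at least $(2w-3)(t+1)$ edges. Such graphs were studied before cooling codes,
under the name \emph{$(K_w,t)$-stable graphs}~\cite{dsz,ftvw}, and the inequality goes back to
\.Zak~\cite{zak}.\footnote{We cite \cite{zak} from memory. As we recall it, the proof there also
uses a random vertex ordering.}
The proofs in \cite{ltz,lzy} first find a set that meets every $K_w$ and has size at most
\[
\sum_v\max\Big\{0,\frac{d(v)-w+2}{d(v)+1}\Big\},
\]
where $d(v)$ is the degree of $v$. This set comes from a theorem of Alon, Kahn and
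Seymour~\cite{aks} in \cite[Lemma~3.10]{ltz}, and from a random ordering in
\cite[Lemma~4.2]{lzy}. A quadratic inequality then compares each term with $d(v)/(4w-6)$.
For LPECC codes, \cite[Theorem~4.1]{ltz} carries out a second computation with two types of
vertices.

Our contribution is the proof of Lemma~\ref{lem:key}, which replaces all of these steps.
It works with an arbitrary vertex ordering, and it needs no averaging, no degree estimate and
no outside theorem. The translation into graphs and the constructions are those of~\cite{ltz};
we prove them here for completeness. Table~I compares the arguments.

\begin{center}
{\footnotesize TABLE I: EARLIER AND NEW PROOFS OF THE UPPER BOUNDS}

\medskip
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Bound & Method & Reference\\ \hline
 & Alon--Kahn--Seymour, degree inequality & \cite{ltz}\\ \cline{2-3}
$C'(n,t,w,w-2)\le\frac{n(n-1)}{2(2w-3)(t+1)}$
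 & random ordering, degree inequality & \cite{lzy}\\ \cline{2-3}
 & greedy coloring & Theorem \ref{thm:cpecc}\\ \hline
$C(n,t,w,w-2)\le\frac{n(n+1)}{2(2w-3)(t+1)}$
 & random ordering, two degree inequalities & \cite{ltz}\\ \cline{2-3}
for $n\ge(2w-3)(t+1)$ & the same greedy coloring & Theorem \ref{thm:lpecc}\\ \hline
\end{tabular}}
\end{center}

Section~2 fixes the notation and translates codes into graphs. Section~3 proves both parts of
the conjecture (see Theorem~\ref{thm:cpecc} and Corollary~\ref{cor:equality}), and then shows
that coloring also gives the best possible denominator for every $t$ and $w$
(see Theorem~\ref{thm:exact}). Section~4 treats LPECC codes, and Section~5 contains closing
remarks.

\section{Preliminaries}

Throughout, $n,t,w$ are positive integers with $w\ge3$ and $n\ge t+w$, and
$[n]=\{1,\dots,n\}$. A binary word is identified with its support, so Hamming distance becomes
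the size of the symmetric difference.

\begin{definition}
An \emph{$(n,t,w,e)$-LPECC code of size $M$} consists of disjoint families
$\mathcal P_1,\dots,\mathcal P_M$ (\emph{parts}) of subsets of $[n]$ (\emph{blocks}) such that:
\begin{itemize}
\item[\textbf{A}:] no set of $t$ points meets all the blocks of a part;
\item[\textbf{B}:] every block has at most $w$ points;
\item[\textbf{C}:] $|A\triangle B|\ge 2e+1$ whenever $A$ and $B$ lie in different parts.
\end{itemize}
It is a \emph{CPECC code} if every block has exactly $w$ points.
\end{definition}

Since $n\ge t$, Property~\textbf{A} says that any subset of $[n]$ meeting all the blocks of a
part has at least $t+1$ points.

Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. A
\emph{$K_w$-transversal} of $G$ is a set of vertices meeting every copy of $K_w$, and
$\tau_w(G)$ is the least size of such a set. The following translation is implicit
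in~\cite{ltz}.

\begin{lemma}\label{lem:graphs}
$C'(n,t,w,w-2)$ is the largest number of pairwise edge-disjoint subgraphs of $K_n$ that each
satisfy $\tau_w\ge t+1$.
\end{lemma}

\begin{proof}
Two $w$-sets satisfy $|A\triangle B|\ge2w-3$ exactly when $|A\cap B|\le1$, that is, when the
complete graphs on them share no edge. Given a code, let $G_i$ be the union of the complete
graphs on the blocks of $\mathcal P_i$. These graphs are edge-disjoint by~\textbf{C}, and
$\tau_w(G_i)\ge t+1$ by~\textbf{A}. Conversely, given such graphs $G_i$, let $\mathcal P_i$
consist of the vertex sets of the copies of $K_w$ in $G_i$. Then \textbf{A} follows from
$\tau_w(G_i)\ge t+1$, and \textbf{C} from edge-disjointness.
\end{proof}

An \emph{$(n,k,1)$-RBIBD} is a decomposition of the edges of $K_n$ into copies of $K_k$,
together with a partition of these copies into \emph{parallel classes}, each of which covers
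every vertex exactly once. The threshold on $n$ in the conjecture is that of the next theorem
(quoted as in \cite[Theorem~2.6]{ltz}). It plays no role in the upper bounds.

\begin{theorem}[Chang \cite{chang}]\label{thm:chang}
Let $k\ge3$. If $n>\exp\exp(k^{12k^2})$, $n\equiv0\pmod k$ and $n\equiv1\pmod{k-1}$, then an
$(n,k,1)$-RBIBD exists.
\end{theorem}

\section{Optimal $(n,t,w,w-2)$-CPECC codes}

\subsection{The upper bound}

The vertex $x$ in the following lemma is needed only in Section~4.

\begin{lemma}\label{lem:key}
Every graph $G$ has a $K_w$-transversal $T$ with $(2w-3)|T|\le e(G)$. Moreover, $T$ can be
chosen to avoid any one given vertex $x$.
\end{lemma}

\begin{proof}
Go through the vertices in any order, starting with $x$, and give each the least color in
$\{0,1,2,\dots\}$ not already given to one of its neighbors. Let $V_j$ be the (possibly empty)
set of vertices of color $j$. A vertex of $V_j$ has at least $j$ earlier neighbors, so
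\begin{equation}\label{eq:greedy}
e(G)\ge\sum_{j\ge0} j\,|V_j|.
\end{equation}

Put $k=2w-3$, and pair $V_j$ with $V_{k-j}$ for $1\le j\le w-2$. Let $T$ consist of the smaller
class of each pair (either one in a tie), together with all $V_j$ with $j\ge k$. Since
$x\in V_0$, we have $x\notin T$. Only $w-1$ colors remain outside $T$, namely $0$ and one from
each pair, so $T$ meets every $K_w$. Finally, the two classes of a pair contribute
\[
j\,|V_j|+(k-j)\,|V_{k-j}|\ \ge\ k\min\{|V_j|,|V_{k-j}|\}
\]
to the sum in \eqref{eq:greedy}, and a class with $j\ge k$ contributes at least $k|V_j|$.
Hence $e(G)\ge k|T|$.
\end{proof}

Inequality \eqref{eq:greedy} is well known: it is the bound $|V(G)|+e(G)$ on the chromatic sum
of a graph (see~\cite{teams}). The step that we add is the pairing.

\begin{theorem}[{\cite[Theorem 3.11]{ltz}}]\label{thm:cpecc}
$\displaystyle C'(n,t,w,w-2)\le\frac{n(n-1)}{2(2w-3)(t+1)}$.
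\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, each of the edge-disjoint graphs in Lemma~\ref{lem:graphs} uses at least
$(2w-3)(t+1)$ of the $\binom n2$ edges of $K_n$.
\end{proof}

\subsection{The construction}

The equality part of the conjecture follows from the construction in \cite[Theorem~3.12]{ltz}.

\begin{corollary}[{\cite[Corollary 3.13]{ltz}}]\label{cor:equality}
Let $t=l(w-2)-1$ for a positive integer $l$. If
\[
n>\exp\exp\big((2w-3)^{12(2w-3)^2}\big),\qquad
n\equiv0\!\!\pmod{l(2w-3)},\qquad n\equiv1\!\!\pmod{2w-4},
\]
then $\displaystyle C'(n,t,w,w-2)=\frac{n(n-1)}{2(2w-3)(t+1)}$.
\end{corollary}

\begin{proof}
Put $k=2w-3$ and take an $(n,k,1)$-RBIBD from Theorem~\ref{thm:chang}. Since $l$ divides $n/k$,
each parallel class splits into groups of $l$ cliques. This decomposes $K_n$ into copies of the
graph $H$ formed by $l$ vertex-disjoint copies of $K_k$. We have
\[
\tau_w(H)=l(k-w+1)=t+1\qquad\text{and}\qquad e(H)=lk(w-2)=(2w-3)(t+1).
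\]
So Lemma~\ref{lem:graphs} gives a code of size $\binom n2/e(H)$, which meets the bound of
Theorem~\ref{thm:cpecc}.
\end{proof}

This completes the proof of the conjecture.

\subsection{The best denominator for all $t$ and $w$}

This subsection is not used elsewhere. It shows that inequality \eqref{eq:greedy} is strong
enough to give the exact minimum number of edges. Define
\[
m(t,w)=\min\Big\{\sum_{i=1}^r\binom{w-1+s_i}{2}:\ r\ge1,\ s_1,\dots,s_r\in\mathbb Z_{\ge1},\
s_1+\dots+s_r=t+1\Big\}.
\]

\begin{theorem}\label{thm:exact}
The least number of edges of a graph with $\tau_w\ge t+1$ is $m(t,w)$. Consequently,
$C'(n,t,w,w-2)\le\binom n2/m(t,w)$. For fixed $t$ and $w$, equality holds for all sufficiently
large $n\equiv1\pmod{2m(t,w)}$.
\end{theorem}

\begin{proof}
The disjoint union of the cliques $K_{w-1+s_i}$ has $\tau_w=\sum_i s_i$, so $m(t,w)$ edges
suffice. Conversely, let $\tau_w(G)\ge t+1$. For $j=0,1,\dots$, let $V_j$ be a largest
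independent set of $G-(V_0\cup\dots\cup V_{j-1})$. Then $|V_0|\ge|V_1|\ge\cdots$. Each vertex
of $V_j$ has a neighbor in each of $V_0,\dots,V_{j-1}$, so \eqref{eq:greedy} holds again.

Write $V_0,V_1,\dots$ as the left-aligned rows of an array. A column of height $c$ contributes
$0+1+\dots+(c-1)=\binom c2$ to the sum in \eqref{eq:greedy}. Let the columns of height at least
$w$ have heights $w-1+s_1,\dots,w-1+s_r$. Then
\[
e(G)\ge\sum_{i=1}^r\binom{w-1+s_i}{2}
\qquad\text{and}\qquad
\sum_{i=1}^r s_i=\Big|\bigcup_{j\ge w-1}V_j\Big|\ge t+1,
\]
because this union is a $K_w$-transversal. Lower the $s_i$, discarding any that reach $0$, until
their sum is $t+1$. This cannot increase the first sum, so $e(G)\ge m(t,w)$.

The statements on codes follow from Lemma~\ref{lem:graphs} and a theorem of
Wilson~\cite{wilson}: for a fixed graph $H$ with at least one edge, $K_n$ decomposes into
copies of $H$ for all sufficiently large $n\equiv1\pmod{2e(H)}$. Apply it to a minimizing union
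of cliques.
\end{proof}

This minimum was found earlier for small $t$ \cite{ftvw,lzy} and for large $t$ \cite{zak,lzy};
we have not seen the formula for all $t$ and $w$ elsewhere. For example, $m(13,12)=300$,
whereas Theorem~\ref{thm:cpecc} has denominator $294$ and the bound of \cite{lzy} for
$t\ge w-3$ has denominator $297$.

\section{Optimal $(n,t,w,w-2)$-LPECC codes}

We pad the blocks of size $w-1$ with a new point and apply Lemma~\ref{lem:key} with that point
as $x$. Padding reverses the operation in \cite[Theorem~4.3]{ltz}, and Tong and Hu~\cite{th} use
a two-point version for $e=w-3$. Because our transversal avoids the new point, no separate
estimate for mixed block sizes is needed.

\begin{theorem}[{\cite[Theorem 4.2]{ltz}}]\label{thm:lpecc}
If $n\ge(2w-3)(t+1)$, then
$\displaystyle C(n,t,w,w-2)\le\frac{n(n+1)}{2(2w-3)(t+1)}$.
\end{theorem}

\begin{proof}
Put $D=(2w-3)(t+1)$ and consider a code of size $M$. For blocks $A,B$ in different parts,
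Property~\textbf{C} reads
\begin{equation}\label{eq:deficit}
(w-|A|)+(w-|B|)+2|A\cap B|\le3 .
\end{equation}
Call a part \emph{ordinary} if all its blocks have size $w$ or $w-1$. By \eqref{eq:deficit}, at
most one part is not ordinary.

In the ordinary parts, add a new point $\infty$ to every block of size $w-1$. Blocks from
different ordinary parts still share at most one point, since by \eqref{eq:deficit} two blocks
that both receive $\infty$ were disjoint. For each ordinary part $\mathcal P_i$, let $G_i$ be
the graph on $[n]\cup\{\infty\}$ formed by the complete graphs on its resulting $w$-sets. The
graphs $G_i$ are edge-disjoint. Lemma~\ref{lem:key} with $x=\infty$ gives a set $T\subseteq[n]$
that meets every original block of $\mathcal P_i$ and satisfies $(2w-3)|T|\le e(G_i)$. Thus
$e(G_i)\ge D$ by~\textbf{A}. If all parts are ordinary, it follows that $MD\le\binom{n+1}2$.

Otherwise the remaining part has a block $A$ with $|A|\le w-2$, and then some vertex is isolated
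in every $G_i$. Indeed, if $A\ne\varnothing$, then \eqref{eq:deficit} shows that no block of an
ordinary part meets $A$. If $A=\varnothing$, then \eqref{eq:deficit} and $w\ge3$ show that all
such blocks have size $w$, so $\infty$ is unused. Hence $(M-1)D\le\binom n2$, and $D\le n$ gives
$MD\le\binom{n+1}2$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.4]{ltz}}]
If $n\ge(2w-3)(t+1)$ and the hypotheses of Corollary~\ref{cor:equality} hold with $n+1$ in place
of $n$, then equality holds in Theorem~\ref{thm:lpecc}.
\end{corollary}

\begin{proof}
Take an optimal CPECC code on $[n+1]$ and delete the point $n+1$ from every block.
Properties~\textbf{A} and~\textbf{B} persist. Distances between different parts were even, hence
at least $2w-2$, and they drop by at most one. So \textbf{C} persists as well.
\end{proof}

\section{Concluding remarks}

One coloring lemma gives both general upper bounds of~\cite{ltz}, and its proof finds the
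transversal in linear time. The further optimal families in~\cite{ltz} combine these two bounds
with other designs and packings, so they too can be obtained without probabilistic arguments for
the upper bound. We have not treated the Johnson-type refinements for small $t$ in
\cite[Theorem~3.4]{ltz} and~\cite{lzy}, which are separate results. It would be interesting to
find a similar argument for $e=w-3$, where triples take the place of edges (see~\cite{th}).

\end{document}
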